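\documentclass[12pt,reqno]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Der}{\textup{Der}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\tr}{\textup{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On the derivations and isotopisms of finite semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ternary derivations of an arbitrary finite presemifield commute and are semisimple. This extends Wedderburn's theorem, and it attaches to every presemifield canonical products of finite fields over which all isotopisms are semilinear. As an application, isotopism to a generalized twisted field, a Dickson, Budaghyan-Helleseth or G\"olo\u{g}lu-K\"olsch semifield of order $p^n$ can be decided in expected time polynomial in $n$ and $\log p$.
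\vspace*{3mm}

\noindent\textbf{Keywords:} semifield, isotopism, ternary derivation, planar function.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $n\ge1$ over the prime field $\F_p$, with a bilinear multiplication $*$. The algebra $\bS=(V,+,*)$ is a \textit{presemifield} if $x*y\ne0$ for all nonzero $x,y$, and a \textit{semifield} if it also has an identity. An \textit{isotopism} from $\bS$ to $\bS'=(V',+,*')$ is a triple $(M,N,L)$ of linear bijections with $L(x*y)=Mx*'Ny$. It is an \textit{autotopism} if $\bS=\bS'$. Isotopism classes correspond to isomorphism classes of semifield planes \cite{Albert60}. For odd $p$, the commutative presemifields are the polarizations of the planar Dembowski-Ostrom polynomials \cite{CH}.

To show that a construction is new, or to count its members, one has to control all isotopisms. So far this has been done for one family at a time. Biliotti, Jha and Johnson \cite{BJJ} treated Albert's generalized twisted fields. Zhou and Pott \cite{ZP} treated their own family, and Feng and Li \cite{FL} classified the Budaghyan-Helleseth presemifields \cite{BH} by comparing coefficients of linearized polynomials. The most general method we know is that of G\"olo\u{g}lu and K\"olsch \cite{GK1}. It applies to biprojective presemifields, and it needs a primitive prime divisor and a condition on a centralizer in the autotopism group. In each case, after a separate argument, the isotopisms can be taken to be built from very few semilinear maps.

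In this paper we give a reason for this which is valid for all finite presemifields. A \textit{derivation} of $\bS$ is a triple $(A,B,C)$ of linear maps of $V$ such that
\begin{equation}\label{eq_der}
C(x*y)=Ax*y+x*By\qquad\text{for all }x,y\in V.
\end{equation}
The derivations form a Lie algebra $\Der(\bS)$. Our results are as follows.
\begin{enumerate}
\item[(i)] For every finite presemifield, $\Der(\bS)$ is abelian and consists of semisimple elements (Theorem \ref{thm_der}). The theorems of Wedderburn and Artin-Zorn are special cases.
\item[(ii)] Suppose that two presemifields on $K^s$ admit the scalars of a field $K$ as autotopisms. Then in \textit{every} isotopism $(M,N,L)$ between them, $M$ and $N$ are direct sums of at most $s$ semilinear maps (Theorem \ref{thm_semi}). There is no condition on $p$, $K$ or $s$.
\item[(iii)] Suppose that $\Der(\bS)$ has no repeated weights on the two arguments of $*$. Then isotopism between $\bS$ and any presemifield given by structure constants is decidable in quasi-polynomial expected time (Theorem \ref{thm_alg}). The time is polynomial for the generalized twisted fields, the Dickson and Budaghyan-Helleseth families, and both families of G\"olo\u{g}lu and K\"olsch \cite{GK1,GK2} (Proposition \ref{prop_fam}).
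\end{enumerate}
We know of no earlier polynomial-time test for this range of families. The algorithm does not cover all presemifields. Nor do we settle the central counting problem of the subject, whether the number of commutative semifields of odd order is bounded by a polynomial in the order \cite[Problem 5.1]{KSZ}.

Derivations of real division algebras were studied in \cite{BO,JP}; there they need not commute. The use of derivation algebras in tensor isomorphism tests is due to Brooksbank, Maglione and Wilson \cite{BMW}. Our proof of (i) rests on Chevalley's summation argument, applied to the determinant of left multiplication. This determinant was used by Oehmke \cite{Oehmke}. The conclusion of the summation argument is Fedder's criterion for a Frobenius splitting \cite{Fedder}, a connection emphasized by Knutson \cite{Knutson}, but we need none of that theory.

Section 2 fixes the notation and contains the summation argument. We prove (i) in Section 3, and (ii) and (iii) in Section 4.

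\section{Preliminaries}

Throughout, $\bS=(V,+,*)$ is a presemifield of order $p^n$, where $p$ is any prime. Let $k$ be an algebraic closure of $\F_p$, and put $V_k=V\otimes k$. The multiplication extends to $V_k$, where it has zero divisors if $n>1$. Since \eqref{eq_der} is a system of linear equations, the derivations of $V_k$ are the elements of $\Der(\bS)\otimes k$. They are closed under the componentwise commutator.

For $i=1,2,3$, let $\cA_i$ be the associative $\F_p$-algebra with identity generated by the $i$-th components of the derivations of $\bS$. An isotopism $(M,N,L)$ from $\bS$ to $\bS'$ induces the isomorphism
\begin{equation}\label{eq_conj}
\Der(\bS)\to\Der(\bS'),\qquad (A,B,C)\mapsto(MAM^{-1},\,NBN^{-1},\,LCL^{-1}).
\end{equation}
In particular, $M\cA_1M^{-1}=\cA_1'$ and $N\cA_2N^{-1}=\cA_2'$.

Let $\Lambda$ be the kernel of the surjection $V\otimes V\to V$, $x\otimes y\mapsto x*y$. Two linear bijections $M,N$ extend to an isotopism if and only if $(M\otimes N)\Lambda=\Lambda'$. Two linear maps $A,B$ extend to a derivation if and only if $A\otimes1+1\otimes B$ preserves $\Lambda$.

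Fix a basis of $V$, with coordinates $X_1,\dots,X_n$. Write $L_x(y)=x*y$, and let $D\in\F_p[X_1,\dots,X_n]$ be the determinant of $L_x$. It is a form of degree $n$.

\begin{lemma}\label{lem_h}
The coefficient $h$ of $(X_1\cdots X_n)^{p-1}$ in $D^{p-1}$ is nonzero.
\end{lemma}
\begin{proof}
We have $D(x)\ne0$ for all nonzero $x\in V$, so $\sum_{x\in V}D(x)^{p-1}=-1$. The sum of a monomial over $V$ vanishes unless each of its $n$ exponents is a positive multiple of $p-1$. The only such monomial of degree $n(p-1)$ is $(X_1\cdots X_n)^{p-1}$, and its sum is $(-1)^n$. Hence $(-1)^nh=-1$.
\end{proof}

\section{Derivations of finite presemifields}

Our aim here is the following structure theorem.

\begin{thm}\label{thm_der}
Let $\bS$ be a finite presemifield. Then $\Der(\bS)$ is abelian, and the components of every derivation are diagonalizable over $k$. Consequently, each of $\cA_1,\cA_2,\cA_3$ is a direct product of finite fields.
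\end{thm}

The proof takes two lemmas. They have to be proved over $k$, where the absence of zero divisors is lost. What survives the field extension is the coefficient $h$.

\begin{lemma}\label{lem_nil}
If $(A,B,C)\in\Der(\bS)\otimes k$ and $A,B,C$ are nilpotent, then $A=B=C=0$.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_n$ be the coordinates of $Ax$, regarded as linear forms in $x$. Put $\partial=\sum_ja_j\,\partial/\partial X_j$, a derivation of the ring $k[X_1,\dots,X_n]$. Eqn. \eqref{eq_der} says that $L_{Ax}=CL_x-L_xB$. By Jacobi's formula,
\[
\partial D=\tr\big(\textup{adj}(L_x)L_{Ax}\big)=(\tr\,C-\tr\,B)\,D=0.
\]
Since $\tr\,A=0$, every polynomial $g$ satisfies
\[
\partial g=\sum_{j=1}^n\frac{\partial (a_jg)}{\partial X_j}.
\]
A partial derivative with respect to $X_j$ contains no monomial whose exponent of $X_j$ is congruent to $-1$ modulo $p$. Therefore none of the monomials
\[
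\pi_i=X_i^p\,(X_1\cdots X_n)^{p-1},\qquad 1\le i\le n,
\]
occurs in a polynomial of the form $\partial g$.

Suppose that $A\ne0$. Then $\partial$ is nilpotent and nonzero on the space of linear forms. So there is a linear form $\ell$ such that $m=\partial\ell$ is nonzero and $\partial m=0$. It follows that
\begin{equation}\label{eq_exact}
m^pD^{p-1}=\partial\big(\ell\, m^{p-1}D^{p-1}\big).
\end{equation}
Write $m=\sum_jc_jX_j$, so that $m^p=\sum_jc_j^pX_j^p$. If $j\ne i$, then $X_j^p$ does not divide $\pi_i$. The coefficient of $\pi_i$ on the left of \eqref{eq_exact} is thus $c_i^ph$, while on the right it is zero. By Lemma \ref{lem_h}, every $c_i$ vanishes, a contradiction.

Hence $A=0$. The same argument for the opposite presemifield gives $B=0$. Finally $C=0$, because the products span $V_k$.
\end{proof}

\begin{lemma}\label{lem_ss}
The components of every element of $\Der(\bS)\otimes k$ are diagonalizable.
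\end{lemma}
\begin{proof}
Let $(A,B,C)$ be such an element. For $a,b\in k$ we have
\[
(C-a-b)(x*y)=(A-a)x*y+x*(B-b)y.
\]
Iterating, we see that the product of the generalized $a$-eigenspace of $A$ and the generalized $b$-eigenspace of $B$ lies in the generalized $(a+b)$-eigenspace of $C$. So the semisimple parts of $A,B,C$ form a derivation. Then the nilpotent parts also form a derivation, and they vanish by Lemma \ref{lem_nil}.
\end{proof}

We can now prove Theorem \ref{thm_der}. By Lemma \ref{lem_ss}, the operator $\textup{ad}\,\delta$ on $\Der(\bS)\otimes k$ is diagonalizable for every $\delta$. Let $\varepsilon$ be an eigenvector, say $[\delta,\varepsilon]=c\varepsilon$. Then $(\textup{ad}\,\varepsilon)^2\delta=0$. As $\textup{ad}\,\varepsilon$ is diagonalizable too, we get $[\varepsilon,\delta]=0$, so $c=0$. Thus $\textup{ad}\,\delta=0$, and $\Der(\bS)$ is abelian. Each $\cA_i$ is generated by commuting maps that are diagonalizable over $k$. It is therefore a finite commutative ring without nonzero nilpotent elements, that is, a product of fields. This proves Theorem \ref{thm_der}.
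\vspace*{3mm}

To recover the classical theorems, let $\bS$ be an associative or alternative finite semifield, and write $R_a(x)=x*a$. Then $(L_a+R_a,\,-L_a,\,L_a)$ is a derivation for every $a$. By Theorem \ref{thm_der}, $a*(b*x)=b*(a*x)$ for all $a,b,x$. Taking $x=1$ gives commutativity, and then $a*(b*c)=c*(a*b)=(a*b)*c$. So $\bS$ is a field.

Theorem \ref{thm_der} allows us to diagonalize all derivations at once. For $\alpha\in\Hom_{\F_p}(\Der(\bS),k)$, let $V_i^\alpha$ be the subspace of $V_k$ on which the $i$-th component of each derivation $\delta$ acts as $\alpha(\delta)$. Let $\Omega_i$ be the set of \textit{weights}, the $\alpha$ with $V_i^\alpha\ne0$. Then
\begin{equation}\label{eq_wt}
V_k=\bigoplus_{\alpha\in\Omega_i}V_i^\alpha,\qquad V_1^\alpha*V_2^\beta\subseteq V_3^{\alpha+\beta}.
\end{equation}
The Frobenius map of $V_k$ sends $V_i^\alpha$ to $V_i^{\alpha^p}$, where $\alpha^p(\delta)=\alpha(\delta)^p$. The dimension of $\cA_i$ is $|\Omega_i|\le n$, and its simple factors correspond to the Frobenius orbits on $\Omega_i$.

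\section{Isotopisms of finite presemifields}

Let $K$ be a finite field. We call $\bS$ \textit{$K$-homogeneous} if $V$ is a $K$-vector space and, for each $\lambda\in K^*$, the pair $x\mapsto\lambda x$, $y\mapsto\lambda y$ extends to an autotopism. This holds if $V=K^s$ and the $j$-th coordinate of $x*y$ is a combination of terms $x_uy_v^{\sigma_j}$ and $x_u^{\sigma_j}y_v$, with $\sigma_j\in\textup{Aut}(K)$. The biprojective presemifields of \cite{GK1} are of this form with $s=2$.

We call $\bS$ \textit{regular} if $\cA_1$ and $\cA_2$ have dimension $n$, that is, if the spaces $V_1^\alpha$ and $V_2^\beta$ have dimension at most one. This section has two main results.

\begin{thm}\label{thm_semi}
Let $\bS$ and $\bS'$ be $K$-homogeneous presemifields of dimension $s$ over $K$, and let $(M,N,L)$ be an isotopism from $\bS$ to $\bS'$. Then $V$ is a direct sum of at most $s$ nonzero $K$-subspaces, on each of which $M$ is $K$-semilinear. The same holds for $N$.
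\end{thm}

\begin{thm}\label{thm_alg}
There is a Las Vegas algorithm which takes the structure constants of presemifields $\bS$ and $\bS'$ of order $p^n$, with $\bS$ regular, and decides whether they are isotopic. Its expected running time is polynomial in $n^r$ and $\log p$, where
\[
r=\min\{c+1,\ 2+\log_2n\}
\]
and $c$ is the number of simple factors of $\cA_1$.
\end{thm}

The first step is to turn autotopisms into derivations.

\begin{lemma}\label{lem_hom}
If $\bS$ is $K$-homogeneous, then $\cA_1$ and $\cA_2$ contain the scalars from $K$.
\end{lemma}
\begin{proof}
Let $|K|=p^m$. Write $V_k=\bigoplus_{i=0}^{m-1}V^{(i)}$, where $\lambda\in K$ acts on $V^{(i)}$ as $\lambda^{p^i}$. For $i\le j$, put
\[
W_{ij}=V^{(i)}\otimes V^{(j)}+V^{(j)}\otimes V^{(i)}.
\]
On $W_{ij}$, the map $\lambda\otimes\lambda$ is the scalar $\lambda^{p^i+p^j}$, and $\lambda\otimes1+1\otimes\lambda$ is the scalar $\lambda^{p^i}+\lambda^{p^j}$.

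The exponents $p^i+p^j$ with $i\le j$ are distinct modulo $p^m-1$. For odd $p$, they are distinct integers between $1$ and $p^m-1$. For $p=2$, the same is true once $2^{m-1}+2^{m-1}$ is replaced by $1$. So the $W_{ij}$ afford distinct characters of $K^*$.

By hypothesis, $\Lambda\otimes k$ is invariant under all $\lambda\otimes\lambda$. It is therefore the sum of its intersections with the $W_{ij}$, and so it is invariant under $\lambda\otimes1+1\otimes\lambda$. Thus $(\lambda,\lambda)$ extends to a derivation.
\end{proof}

Theorem \ref{thm_semi} follows. By Lemma \ref{lem_hom} and \eqref{eq_conj}, the algebra $\cA_1$ contains both $K$ and $M^{-1}KM$. These two fields commute by Theorem \ref{thm_der}. So $V$ is a module over $K\otimes_{\F_p}K$, which is a product of copies of $K$ indexed by $\textup{Aut}(K)$. Hence $V=\bigoplus_\rho V_\rho$, where $V_\rho$ is a $K$-subspace on which $M^{-1}\lambda^\rho M=\lambda$ for all $\lambda\in K$. This says that $M$ is $\rho$-semilinear on $V_\rho$, and at most $s$ of the $V_\rho$ are nonzero. For $N$ we use $\cA_2$ instead.
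\vspace*{3mm}

For Theorem \ref{thm_alg} we need to know that few weights determine all the others. The argument is the one that bounds the order of a subplane.

\begin{lemma}\label{lem_gen}
There is a set $G\subseteq\Omega_1\cup\Omega_2$ of at most $r$ weights such that the additive group generated by $G$ and its Frobenius conjugates contains $\Omega_1\cup\Omega_2$.
\end{lemma}
\begin{proof}
Let $Y$ be a Frobenius-stable subgroup of $\Hom(\Der(\bS),k)$ that meets $\Omega_1$ and $\Omega_2$. The sums of the $V_i^\alpha$ over $\alpha\in Y$ and over $\alpha\notin Y$ are defined over $\F_p$. They give a decomposition $V=U_i\oplus W_i$, and by \eqref{eq_wt},
\[
U_1*U_2\subseteq U_3,\qquad U_1*W_2\subseteq W_3,\qquad W_1*U_2\subseteq W_3.
\]
Multiplication by a nonzero element of $U_1$ or of $U_2$ is bijective on $V$. Hence $U_1,U_2,U_3$ have the same dimension $u(Y)$.

Let $Y'\supseteq Y$ be a second such subgroup, containing a weight of $\Omega_1\setminus Y$. Choose a nonzero $x\in U_1'\cap W_1$. Then $x*U_2\subseteq U_3'\cap W_3$, so $u(Y')\ge2u(Y)$.

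Now start with one weight from $\Omega_1$ and one from $\Omega_2$. As long as the group $Y$ generated by the chosen weights and their conjugates misses a weight of $\Omega_1$, add that weight. Each step at least doubles $u(Y)$ and uses a new orbit of $\Omega_1$. So at most $r$ weights are chosen. At the end $u(Y)=n$, and $Y$ contains $\Omega_2$ as well.
\end{proof}

We now describe the algorithm. Randomness is used only to construct finite fields and to factor polynomials over them, which takes expected polynomial time \cite{GG}.

{\bf Step 1: the weights.} Solve \eqref{eq_der} for $\bS$ and for $\bS'$. Let $E$ be the field generated by the values of the weights in $\Omega_1\cup\Omega_2$. Its degree is found by factoring the characteristic polynomials of a basis of $\Der(\bS)$. The values of one weight lie in a field of degree at most $n$, so $[E:\F_p]\le n^r$ by Lemma \ref{lem_gen}. Reject if $\bS'$ is not regular or gives a different field. Otherwise compute the weight spaces over $E$, and find $G$ by the procedure of Lemma \ref{lem_gen}.

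Choose a vector of $V$ whose component $e_\alpha$ in each line $V_1^\alpha$ is nonzero; a sum of one nonzero vector from each simple $\cA_1$-submodule will do. The $e_\alpha$ form a basis, and the Frobenius map sends $e_\alpha$ to $e_{\alpha^p}$. In the same way choose bases $f_\beta$, $e'_{\alpha'}$ and $f'_{\beta'}$ indexed by $\Omega_2$, $\Omega_1'$ and $\Omega_2'$.

{\bf Step 2: matching the weights.} By \eqref{eq_conj}, an isotopism induces an additive map $\theta$ on weights that commutes with the Frobenius map and sends $\Omega_i$ onto $\Omega_i'$. On $\Omega_1\cup\Omega_2$ it is determined by its values on $G$, for which there are at most $n^r$ choices. For each choice, test by linear algebra whether it extends to such a map on the group generated by $\Omega_1\cup\Omega_2$. If it does, it remains to look for an isotopism with
\[
Me_\alpha=z_\alpha e'_{\theta(\alpha)},\qquad Nf_\beta=w_\beta f'_{\theta(\beta)},\qquad z_\alpha,w_\beta\in E^*.
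\]
These maps are defined over $\F_p$ exactly when
\begin{equation}\label{eq_rat}
z_{\alpha^p}=z_\alpha^p,\qquad w_{\beta^p}=w_\beta^p.
\end{equation}

{\bf Step 3: the scalars.} Order the pairs $j=(\alpha,\beta)$, and put $\chi_j=z_\alpha w_\beta$. Let $R$ be the reduced row echelon form of $\Lambda\otimes E$ in the basis $e_\alpha\otimes f_\beta$. Let $R'$ be that of $\Lambda'\otimes E$ in the basis $e'_{\theta(\alpha)}\otimes f'_{\theta(\beta)}$. If $j(i)$ is the pivot column of row $i$ of $R$, then the echelon form of $(M\otimes N)(\Lambda\otimes E)$ has entries $R_{ij}\chi_j/\chi_{j(i)}$. So $M,N$ extend to an isotopism if and only if $R$ and $R'$ have the same zero pattern and
\begin{equation}\label{eq_mon}
\chi_j/\chi_{j(i)}=R'_{ij}/R_{ij}\qquad\text{whenever }R_{ij}\ne0.
\end{equation}

{\bf Step 4: solving.} Eqns. \eqref{eq_rat} and \eqref{eq_mon} are $O(n^4)$ monomial equations in $2n$ unknowns from the cyclic group $E^*$. The Smith normal form of their exponent matrix can be computed in polynomial time, together with the transforming matrices \cite{KB}. It turns the system into independent equations $t^d=b$ with $d\ge0$ and $b\in E^*$. Such an equation is solvable if and only if
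\[
b^{(|E|-1)/\gcd(d,\,|E|-1)}=1.
\]
No discrete logarithms are needed. We accept if the system is solvable for some $\theta$. This proves Theorem \ref{thm_alg}.
\vspace*{3mm}

It remains to check regularity for the families named in the introduction. Below, $\sigma$ and $\tau$ are automorphisms of $K$, and the parameters are always assumed to define a presemifield.

\begin{prop}\label{prop_fam}
The following presemifields are regular, with $c\le3$.
\begin{enumerate}
\item[(a)] The generalized twisted fields $x*y=xy-\gamma x^\sigma y^\tau$ on $K$, with $\sigma,\tau\ne1$.
\item[(b)] The Budaghyan-Helleseth presemifields.
\item[(c)] The polarizations of the maps of $K^2$ given by
\[
(x,y)\mapsto(x^{\sigma+1}+\eta y^{\sigma+1},\ x^\tau y+\gamma xy^\tau),
\]
where $\tau\notin\langle\sigma\rangle$, and either $\gamma=0$ or $\tau^2\in\langle\sigma\rangle$.
\item[(d)] The presemifields $x*y=x\times\varphi(y)+y\times\varphi(x)$ on $K^3$, where $\varphi$ is $\sigma$-semilinear and $\times$ is the cross product.
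\end{enumerate}
\end{prop}

Up to isotopism, (c) contains the proper Dickson semifields ($\sigma=1$, $\gamma=0$) and the Zhou-Pott semifields with $\tau\notin\langle\sigma\rangle$ ($\gamma=0$). It also contains the family of \cite{GK1}, where $\sigma$ has odd order and $\tau\sigma^{-1}$ has order two. The family of \cite{GK2} belongs to (d): up to sign, its three coordinates are the $2\times2$ minors of the matrix with rows $(x+by,\,y,\,z)$ and $(-ay^\sigma-cx^\sigma,\,z^\sigma,\,x^\sigma)$, in the notation of that paper.

\begin{proof}
Since $\dim\cA_i\le n$, it suffices to find a subalgebra of dimension $n$ with at most three simple factors in each of $\cA_1$ and $\cA_2$.

(a) The multiplications by $a$, $b$ and $a+b$ form a derivation whenever $(a^\sigma-a)+(b^\tau-b)=0$. The left side always has absolute trace zero, so the solutions form a space of dimension at least $n+1$. Those with $a=0$ form a space of dimension at most $n/2$. The possible values of $a$ thus span more than $n/2$ dimensions, and they generate $K$. The same holds for $b$.

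In (b) and (c), the presemifield is commutative and $K$-homogeneous of dimension two. We exhibit a nonscalar $K$-linear map $\mu$ for which $\mu(x)*y$ is symmetric in $x$ and $y$. Then $(\mu,-\mu,0)$ is a derivation, and by Lemma \ref{lem_hom} both algebras contain $K[\mu]$, which has dimension two over $K$.

(b) Here $K=\F_{q^l}$ and $V=\F_{q^{2l}}$. Write $\bar x=x^{q^l}$ and $\Tr(x)=x+\bar x$. The multiplication is
\[
x*y=\Tr(\bar xy)+\Tr\big(\beta(x^{q^d}y+xy^{q^d})\big)\,\omega,
\]
where $\beta$ is a nonsquare, $\bar\omega=-\omega\ne0$, $\gcd(l,d)=1$ and $l+d$ is odd. There is an element $\xi$ with $\xi^{q^{l+d}-1}=\beta^{1-q^l}$; see \cite{MP} or \cite[Theorem 2.3]{FL}. For $\mu(x)=\xi\bar x$ we obtain the symmetric expression
\[
\mu(x)*y=\Tr(\bar\xi xy)+\Tr\big(\beta\xi(x^{q^d}\bar y+\bar xy^{q^d})\big)\,\omega.
\]

(c) Choose $\epsilon\in K$ with $\epsilon^\sigma=\epsilon\ne\epsilon^\tau$, and put $\mu(x,y)=(\epsilon x,\epsilon^\tau y)$. If $\gamma\ne0$, then $\epsilon^{\tau^2}=\epsilon$. The two coordinates of $\mu(x,y)*(u,v)$ are therefore
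\[
\epsilon(x^\sigma u+xu^\sigma)+\eta\epsilon^\tau(y^\sigma v+yv^\sigma),\qquad
\epsilon^\tau(x^\tau v+u^\tau y)+\gamma\epsilon(xv^\tau+uy^\tau),
\]
and both are symmetric.

(d) This presemifield is $K$-homogeneous. The map $\varphi$ has no invariant $K$-subspace of dimension one, since that would give $x*x=0$. It has none of dimension two either, since all products from such a subspace would lie in a line. So $K^3$ is a simple module over the skew polynomial ring $K[t;\sigma]$, with $t$ acting as $\varphi$.

Let $\sigma$ have order $m$ and fixed field $K_0$, and put $\psi=\varphi^m$. This is an invertible $K$-linear map. Its minimal polynomial $f$ over $K$ has coefficients in $K_0$, because $\psi$ commutes with $\varphi$. By simplicity, $f$ is irreducible over $K_0$. The quotient of $K[t;\sigma]$ by $f(t^m)$ is the algebra of $m\times m$ matrices over $K_0[\psi]$, whose simple module has dimension $\deg f$ over $K$. Hence $\deg f=3$.

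Finally, the identity $\psi x\times y+x\times\psi y=(\tr\,\psi-\psi^T)(x\times y)$ shows that $(\psi,\,\psi,\,\tr\,\psi-\psi^T)$ is a derivation. So both algebras contain $K[\psi]$, which has dimension three over $K$.
\end{proof}

For the presemifields of Proposition \ref{prop_fam}, the test of Theorem \ref{thm_alg} therefore runs in expected time polynomial in $n$ and $\log p$. The second presemifield is arbitrary and need not be given in any special form. The proposition does not treat the Zhou-Pott semifields with $\tau\in\langle\sigma\rangle$, although Theorem \ref{thm_semi} applies to them. Nor does it treat the families peculiar to characteristics two and three. Whether isotopism of arbitrary finite presemifields can be decided in time polynomial in $n$ and $\log p$ is left open.

\begin{thebibliography}{99}
\bibitem{Albert60} A. A. Albert, Finite division algebras and finite planes, Proc. Sympos. Appl. Math. 10 (1960) 53--70.
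\bibitem{BO} G. M. Benkart, J. M. Osborn, The derivation algebra of a real division algebra, Amer. J. Math. 103 (1981) 1135--1150.
\bibitem{BJJ} M. Biliotti, V. Jha, N. L. Johnson, The collineation groups of generalized twisted field planes, Geom. Dedicata 76 (1999) 97--126.
\bibitem{BMW} P. A. Brooksbank, J. Maglione, J. B. Wilson, Tensor isomorphism by conjugacy of Lie algebras, J. Algebra 604 (2022) 790--807.
\bibitem{BH} L. Budaghyan, T. Helleseth, New commutative semifields defined by new PN multinomials, Cryptogr. Commun. 3 (2011) 1--16.
\bibitem{CH} R. S. Coulter, M. Henderson, Commutative presemifields and semifields, Adv. Math. 217 (2008) 282--304.
\bibitem{Fedder} R. Fedder, $F$-purity and rational singularity, Trans. Amer. Math. Soc. 278 (1983) 461--480.
\bibitem{FL} T. Feng, W. Li, On the isotopism classes of the Budaghyan-Helleseth commutative semifields, arXiv:1805.01637.
\bibitem{GG} J. von zur Gathen, J. Gerhard, Modern Computer Algebra, 3rd ed., Cambridge University Press, 2013.
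\bibitem{GK1} F. G\"olo\u{g}lu, L. K\"olsch, An exponential bound on the number of non-isotopic commutative semifields, Trans. Amer. Math. Soc. 376 (2023) 1683--1716.
\bibitem{GK2} F. G\"olo\u{g}lu, L. K\"olsch, Commutative semifields from bijections of the Desarguesian plane, arXiv:2605.14009.
\bibitem{JP} C. Jim\'enez-Gestal, J. M. P\'erez-Izquierdo, Ternary derivations of finite-dimensional real division algebras, Linear Algebra Appl. 428 (2008) 2192--2219.
\bibitem{KB} R. Kannan, A. Bachem, Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix, SIAM J. Comput. 8 (1979) 499--507.
\bibitem{Knutson} A. Knutson, Frobenius splitting, point-counting, and degeneration, arXiv:0911.4941.
\bibitem{KSZ} L. K\"olsch, P. Santonastaso, Y. Zhou, Superpolynomially many nonisotopic semifields of odd characteristic, arXiv:2612.31060.
\bibitem{MP} G. Marino, O. Polverino, On the nuclei of a finite semifield, arXiv:1111.3217.
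\bibitem{Oehmke} R. H. Oehmke, On finite division rings, Proc. Amer. Math. Soc. 79 (1980) 174--176.
\bibitem{ZP} Y. Zhou, A. Pott, A new family of semifields with 2 parameters, Adv. Math. 234 (2013) 43--60.
\end{thebibliography}

\end{document}
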